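\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Definition}[Lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\rO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\lin}{\mathrm{lin}}
\newcommand{\rab}{\mathrm{abs}}
\newcommand{\tf}{\mathrm{tf}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Zi}{\Delta Z_{\mathrm{i}}}
\newcommand{\Zr}{\Delta Z_{\mathrm{r}}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Triggered Ginzburg--Landau Fronts by Variation of Constants}
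\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Goh and Scheel on fronts in the complex Ginzburg--Landau equation behind a trigger that moves just below the linear spreading speed. One variation-of-constants integral reduces the problem to a perturbation of the equation $\sin\theta=0$. The implicit function theorem then gives existence, together with expansions for frequency, wavenumber, and interface position. No blowup, invariant foliation, or inclination lemma is needed. The computation corrects several coefficients in the original statement. In a separate argument, we show that the hypothesis of the theorem, existence of a generic free front, holds for all values of the dispersion parameters.
\end{abstract}

\section{Introduction and main results}

The complex Ginzburg--Landau equation with a moving trigger,
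\begin{equation}\label{e:cgl}
A_t=(1+\ri\alpha)A_{xx}+\chi(x-ct)A-(1+\ri\gamma)|A|^2A,\qquad
\chi(\xi)=\begin{cases}+1,&\xi\le0,\\-1,&\xi>0,\end{cases}
\end{equation}
describes an oscillatory medium that is made unstable behind a point traveling at speed $c$. A wave train forms in the wake, and one would like to know its wavenumber. Goh and Scheel \cite{GS} answered this question for $c$ slightly below the speed at which the instability spreads on its own. Our purpose is to prove their result by elementary means.

Throughout, we consider solutions $\re^{\ri\omega t}A(\xi)$, $\xi=x-ct$, whose profile is $C^1$ and satisfies
\begin{equation}\label{e:tw}
(1+\ri\alpha)A_{\xi\xi}+cA_\xi+(\chi-\ri\omega)A=(1+\ri\gamma)|A|^2A
\end{equation}
away from the jump of $\chi$. Gauge rotations $A\mapsto\re^{\ri\varphi}A$ preserve this equation.

\paragraph{Free fronts.}
For $\chi\equiv1$ and $|k|<1$, the wave train $A^{\mathrm p}(\xi;k)=\sqrt{1-k^2}\,\re^{-\ri k\xi}$ solves \eqref{e:tw} when
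\[
\omega=\Omega(k;c):=-\alpha k^2-\gamma(1-k^2)-ck.
\]
The linearly selected speed, frequency, spatial exponent, and wavenumber \cite{vS,GS} are
\[
c_\lin=2\sqrt{1+\alpha^2},\quad \omega_\lin=\alpha,\quad
\nu_\lin=-\frac{1-\ri\alpha}{\sqrt{1+\alpha^2}},\quad
k_\lin=-\frac{\alpha+\gamma}{\sqrt{1+\alpha^2}+\sqrt{1+\gamma^2}}.
\]
Substitution shows that
\begin{equation}\label{e:cg}
|k_\lin|<1,\qquad\Omega(k_\lin;c_\lin)=\omega_\lin,\qquad
\partial_k\Omega(k_\lin;c_\lin)=-2\sqrt{1+\gamma^2}.
\end{equation}
The next two definitions are those of \cite{GS}.

\begin{Definition}[Generic free fronts]
A free front is a solution $A^{\mathrm f}$ of \eqref{e:tw} with $\chi\equiv1$ and $(c,\omega)=(c_\lin,\omega_\lin)$, such that $A^{\mathrm f}\to0$ at $+\infty$ and $A^{\mathrm f}-A^{\mathrm p}(\cdot;k_\lin)\to0$ at $-\infty$. It is generic if $A^{\mathrm f}(\xi)/(\xi\re^{\nu_\lin\xi})$ has a nonzero limit at $+\infty$.
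\end{Definition}

We will see in Lemma \ref{l:edge} that every free front satisfies
\begin{equation}\label{e:tail}
\re^{-\nu_\lin\xi}A^{\mathrm f}(\xi)=\cA_\infty\xi+\cB_\infty+o(1),\qquad\xi\to+\infty,
\end{equation}
for some $\cA_\infty,\cB_\infty\in\C$. Genericity thus means $\cA_\infty\ne0$.

\paragraph{Trigger fronts and main result.}

\begin{Definition}[Trigger fronts]
A trigger front with frequency $\omega_\tf$ and wavenumber $k_\tf$ is a solution $A^\tf$ of \eqref{e:tw}, with $\chi$ as in \eqref{e:cgl} and $\omega=\omega_\tf=\Omega(k_\tf;c)$, such that $A^\tf\to0$ at $+\infty$, $A^\tf-A^{\mathrm p}(\cdot;k_\tf)\to0$ at $-\infty$, and $\partial_k\Omega(k_\tf;c)<0$. Given a small $\delta>0$, its interface is located at
\[
\xi_*=\inf\Big\{\xi:\ \sup_{\xi'>\xi}|A^\tf(\xi')|<\delta\Big\}.
\]
\end{Definition}

Translates of a free front are again free fronts after a gauge rotation. We choose the translate whose interface, defined in the same way, is at $\xi=0$, and set
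\begin{equation}\label{e:DZ}
\Delta Z=\Zr+\ri\Zi:=-\frac1{\sqrt{2(1-\ri\alpha)}}-\frac{\cB_\infty}{\sqrt{1+\alpha^2}\,\cA_\infty},
\end{equation}
with the principal square root. A translation adds a real number to $\cB_\infty/\cA_\infty$, so $\Zi$ does not depend on $\delta$. We also set
\[
\omega_\rab(c)=-\alpha+\frac{\alpha c^2}{2(1+\alpha^2)},\qquad
g_1=-\frac1{2\sqrt{1+\gamma^2}}\Big(k_\lin+\frac{2\alpha}{\sqrt{1+\alpha^2}}\Big).
\]

\begin{Theorem}\label{t:1}
Let $\alpha,\gamma\in\R$ be such that a generic free front exists. Fix a sufficiently small $\delta>0$ and an integer $j\ge1$. For every sufficiently small $\Delta c=c_\lin-c>0$ there is a trigger front with
\begin{align}
\omega_\tf&=\omega_\rab(c)-\frac{2(1+\alpha^2)^{3/4}\Zi}{j\pi}(\Delta c)^{3/2}+\rO\big((\Delta c)^2\big),\label{e:om}\\
k_\tf&=k_\lin-g_1\Delta c+\frac{(1+\alpha^2)^{3/4}\Zi}{j\pi(1+\gamma^2)^{1/2}}(\Delta c)^{3/2}+\rO\big((\Delta c)^2\big).\label{e:k}
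\end{align}
Its interface lies behind the trigger, at the distance
\begin{equation}\label{e:xi}
|\xi_*|=j\pi(1+\alpha^2)^{1/4}(\Delta c)^{-1/2}+(1+\alpha^2)^{1/2}(\Zr-\alpha\Zi)+\rO\big((\Delta c)^{1/2}\big).
\end{equation}
The quantities $\omega_\tf$, $k_\tf$, and $\sqrt{\Delta c}\,\xi_*$ are smooth functions of $\sqrt{\Delta c}$, up to $\Delta c=0$.
\end{Theorem}

\paragraph{Relation to the original statement.}
The case $j=1$ is \cite[Theorem 1]{GS}, with the same hypothesis and remainders of the same order, but with corrected coefficients. The formulas printed in the arXiv version of \cite{GS} cannot hold as they stand. For instance, the expansions of $\omega_\tf$ and $k_\tf$ given there violate $\omega_\tf=\Omega(k_\tf;c)$. Theorem \ref{t:1} does agree with the result in scaled variables, \cite[Proposition 3.5]{GS}, from which those formulas were derived. Section \ref{s:comp} accounts for each difference.

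\paragraph{The assumption on free fronts.}
In \cite{GS}, the hypothesis of Theorem \ref{t:1} is proved for small $|\alpha-\gamma|$ and tested numerically beyond that range. It is in fact always satisfied. We have not found this statement in the literature.

\begin{Proposition}\label{p:free}
For all $\alpha,\gamma\in\R$ there is a free front. It is generic, and unique up to translation and gauge rotation.
\end{Proposition}

\paragraph{Earlier work and method of proof.}
The difficulty in Theorem \ref{t:1} is that the front spends a long interval near $A=0$, where two spatial eigenvalues almost coincide. Goh and Scheel blow up the origin to a sphere and prove that the sphere is normally hyperbolic. They straighten its Fenichel foliation, apply an inclination lemma, and integrate a Riccati equation on the sphere in M\"obius and logarithmic coordinates. To our knowledge this is the only proof so far. The stability analysis \cite{GdR} builds on it, and \cite{GKPR} takes a related projective approach to slowly varying triggers; see \cite{GS2} for a review of the subject.

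We keep the equation in second-order form. Its linear part is then solved by $\cos\kappa\zeta$ and $\kappa^{-1}\sin\kappa\zeta$. These are entire functions of $\kappa^2$, so the collision of eigenvalues at $\kappa=0$ causes no singularity. Taking the complex phase $\theta=\kappa L$ across the long interval as the unknown makes the matching equation regular, too.

Several ingredients are known. Matching of exponentials appears as a formal argument in \cite[\S2]{GS}. A sine-shaped leading edge underlies Brunet and Derrida's asymptotic analysis of fronts with a cutoff \cite{BD}; related studies of fronts near a boundary are \cite{CC,TPK}. Factoring out the exponential decay is standard for pulled fronts \cite{EvS}, and integrating the remainder from infinity is classical asymptotic integration \cite[Ch.~3]{CL}. The dimension count at the wave train, which we redo in a few lines, goes back to van Saarloos and Hohenberg \cite{vSH}.

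\paragraph{Outline.}
Section \ref{s:heur} explains the idea. Section \ref{s:proof} is the complete proof of Theorem \ref{t:1}. Section \ref{s:free} proves Proposition \ref{p:free}, Section \ref{s:comp} compares coefficients with \cite{GS}, and Section \ref{s:disc} contains closing remarks.

\section{Heuristics --- fitting a sine wave behind the trigger}\label{s:heur}

Place the interface at $\zeta=0$ and the trigger at $\zeta=L$. In between, the amplitude is small. With its exponential decay removed, the profile nearly solves $u''+\kappa^2u=0$, where $\kappa^2\in\C$ measures the distance of $(c,\omega)$ from $(c_\lin,\omega_\lin)$. The free front prescribes $u\approx\cA\zeta+\cB$ on the left, and decay ahead of the trigger prescribes $u'\approx-\sigma u$ on the right. For small $\kappa$ these act like Dirichlet conditions at the complex points $-\cB/\cA$ and $L+1/\sigma$. A sine wave fits between them when
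\[
\kappa\,(L-\Delta Z)\approx j\pi,\qquad \Delta Z=-1/\sigma-\cB/\cA.
\]
To leading order $\kappa$ is real. This says that $\ri\omega$ belongs to the absolute spectrum \cite{SS} of the trivial state, that is, $\omega=\omega_\rab(c)$. At the next order, $\Im\kappa^2\approx2\Zi|\kappa|^3/(j\pi)$, which is the correction in \eqref{e:om}.

\section{Heteroclinic matching analysis}\label{s:proof}

We first put \eqref{e:tw} in a convenient form, then continue the free front to nearby $(c,\omega)$, and finally match at the trigger. Smooth means $C^\infty$ in the real sense, also for functions of complex variables.

Apart from basic ODE theory and the implicit function theorem, we use only the local stable manifold theorem with parameters \cite[\S9.2]{T}. It states that, near a hyperbolic equilibrium of a smooth family of vector fields, the points whose forward orbits stay nearby form a graph over the stable eigenspace, tangent to that space and smooth jointly in the base point and the parameters. These orbits converge to the equilibrium at a uniform exponential rate. Reversing time gives the unstable manifold.

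\subsection{Scalings and the two end states}

Let $a=\sqrt{1+\alpha^2}$ and $\zeta=\xi/a+L$, so that the trigger is at $\zeta=L$, with $L$ still to be chosen. Primes denote derivatives in $\zeta$. Define
\begin{gather*}
p=c/c_\lin,\qquad \nu=-(1-\ri\alpha)p,\qquad b=(1-\ri\alpha)(1+\ri\gamma),\\
\mu=(1-\ri\alpha)(1-\ri\omega)-\nu^2,\qquad \sigma=\sqrt{2(1-\ri\alpha)-\mu}.
\end{gather*}
Multiplying \eqref{e:tw} by $1-\ri\alpha$ and setting $B=A'-\nu A$, we obtain
\begin{alignat}{3}
A'&=\nu A+B,&\qquad B'&=\nu B-\mu A+b|A|^2A,&\qquad&\zeta<L,\label{e:left}\\
A'&=\nu A+B,&\qquad B'&=\nu B+\sigma^2A+b|A|^2A,&\qquad&\zeta>L.\label{e:right}
\end{alignat}
The definition of $\mu$ is equivalent to the two real equations
\begin{equation}\label{e:mu}
\Re[(1+\ri\alpha)\mu]=\tfrac14(c_\lin^2-c^2),\qquad \Im\mu=\omega_\rab(c)-\omega.
\end{equation}
These determine $(c,\omega)$ near $(c_\lin,\omega_\lin)$ as a smooth function of $\mu\in\C$ near $0$. From now on $\mu$ is the parameter, and $|\mu|$ is small. By \eqref{e:cg}, the equation $\Omega(k;c)=\omega$ has a smooth solution $k(\mu)$ with $k(0)=k_\lin$, $|k|<1$, and $\partial_k\Omega<0$.

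Ahead of the trigger, the linearization of \eqref{e:right} at the origin has eigenvalues $\nu\pm\sigma$. At $\mu=0$ we have $\Re\nu=-1$ and $\Re\sigma\ge\sqrt{\Re(\sigma^2)}=\sqrt2$. The origin is therefore a saddle, with local stable manifold
\begin{equation}\label{e:Ws}
B=-\sigma A+h(A,\mu),\qquad h\text{ smooth},\quad h(0,\mu)=0,\quad D_Ah(0,\mu)=0.
\end{equation}

Near the wave train we use $w=B/A$ and $R=|A|^2$, for which \eqref{e:left} gives
\begin{equation}\label{e:wR}
w'=bR-\mu-w^2,\qquad R'=2R(\Re w-p).
\end{equation}
The wave train with wavenumber $k=k(\mu)$ is the equilibrium $(w,R)=(-\ri ak-\nu,\,1-k^2)$. We denote its value at $\mu=0$ by $(w_0,R_0)$. Then $w_0=1+\ri q$ for some $q\in\R$, and $bR_0=w_0^2$.

\begin{Lemma}\label{l:dim}
The equilibrium $(w_0,R_0)$ is hyperbolic, with one unstable direction.
\end{Lemma}

\begin{proof}
In the variables $(\Re w,\Im w,R/R_0)$, the linearization and its characteristic polynomial are
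\begin{equation}\label{e:matrix}
\begin{pmatrix}-2&2q&1-q^2\\-2q&-2&2q\\2&0&0\end{pmatrix},\qquad
\lambda^3+4\lambda^2+(2+6q^2)\lambda-4(1+q^2).
\end{equation}
The polynomial is negative at $0$, so it has a root $\lambda_1>0$. The other two roots have sum $-4-\lambda_1<0$ and product $4(1+q^2)/\lambda_1>0$, hence negative real parts.
\end{proof}

\subsection{Continuation of the free front and its leading edge}

In this subsection we consider \eqref{e:left} on the whole line, and $A^{\mathrm f}$ is any free front, generic or not. We write $f=\rO_*(\re^{\eta\zeta})$ if $f(\zeta,\mu)$ is smooth, and $f$ and each of its partial derivatives in $(\zeta,\mu)$ are $\rO(\re^{\eta\zeta})$ as $\zeta\to+\infty$, uniformly for small $\mu$. Exponents add when such functions are multiplied. Note that $\re^{-\nu\zeta}=\rO_*(\re^{5\zeta/4})$.

\begin{Lemma}\label{l:family}
There is a smooth family $U(\zeta;\mu)=(A,B)(\zeta;\mu)$, $\zeta\in\R$, of solutions of \eqref{e:left} with $A(\zeta;0)=A^{\mathrm f}(a\zeta)$, such that
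\begin{enumerate}
\item[(i)] $A(\zeta;\mu)-\re^{\ri\varphi}A^{\mathrm p}(a\zeta;k(\mu))\to0$ as $\zeta\to-\infty$, for some $\varphi=\varphi(\mu)\in\R$;
\item[(ii)] $U=\rO_*(\re^{-3\zeta/4})$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $d$ be the difference between the free front and either of its limiting states. At the corresponding end, $d\to0$, and the equation gives $d''-2\nu d'\to0$. Integrating twice over a unit interval shows that $d'\to0$. So the free front satisfies $U\to0$ at $+\infty$ and $(w,R)\to(w_0,R_0)$ at $-\infty$.

For a sufficiently negative $\zeta_0$, its value $(w,R)(\zeta_0)$ thus lies on the local unstable manifold provided by Lemma \ref{l:dim}. Continue this point smoothly in $\mu$ within the unstable manifold, keep $\arg A(\zeta_0)$ fixed, and let $U$ be the solution of \eqref{e:left} with these data. As $\zeta\to-\infty$, the quotient $A'/A=\nu+w$ converges exponentially to $-\ri ak$. Hence $\re^{\ri ak\zeta}A$ has a limit, of modulus $\sqrt{1-k^2}$. This is (i).

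For (ii), write \eqref{e:left} as $U'=G(U,\mu)$ and use the real inner product with norm $\|U\|^2=|A|^2+16|B|^2$. We have
\[
\langle D_UG(0,0)V,V\rangle=-\|V\|^2+\Re(\bar V_1V_2)\le-\tfrac78\|V\|^2.
\]
So $\langle D_UG(U,\mu)V,V\rangle\le-\frac45\|V\|^2$ for small $\mu$ and $U$ in a small open ball about $0$. The free front is in this ball at some time $\zeta_1$, and then so is $U(\zeta_1;\mu)$. Since $G(0,\mu)=0$, the solution stays in the ball and is $\rO(\re^{-4\zeta/5})$. A $\mu$-derivative $V$ of $U$, of any order, solves $V'=D_UG\,V+H$, where each term of $H$ contains a factor from $U$ or from a $\mu$-derivative of lower order. By induction $H=\rO(\re^{-3\zeta/4})$, and Gronwall's inequality gives the same bound for $V$. Derivatives in $\zeta$ are bounded using the equation.
\end{proof}

We now remove the exponential decay. The function $u=\re^{-\nu\zeta}A(\zeta;\mu)$ satisfies $u'=\re^{-\nu\zeta}B$ and
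\begin{equation}\label{e:u}
u''+\mu u=f,\qquad f:=b\,\re^{-\nu\zeta}|A|^2A=\rO_*(\re^{-\zeta}).
\end{equation}
With $\kappa^2=\mu$, let $C(\zeta)=\cos\kappa\zeta$ and $S(\zeta)=\kappa^{-1}\sin\kappa\zeta$, so that $S'=C$ and $C'=-\mu S$. Both are entire in $\mu$ and bounded by $(1+\zeta)\re^{|\kappa|\zeta}$ for $\zeta\ge0$. By Cauchy's estimates they are $\rO_*(\re^{\zeta/2})$.

\begin{Lemma}\label{l:edge}
There are smooth functions $\cA(\mu)$, $\cB(\mu)$ such that
\[
u=\cA(\mu)S+\cB(\mu)C+\rO_*(\re^{-\zeta}).
\]
In particular \eqref{e:tail} holds, with $\cA(0)=a\cA_\infty$ and $\cB(0)=\cB_\infty$.
\end{Lemma}

\begin{proof}
Set
\[
r(\zeta)=\int_\zeta^\infty S(s-\zeta)f(s)\,\rd s=\int_0^\infty S(s)f(\zeta+s)\,\rd s.
\]
Differentiating the second integral shows that $r=\rO_*(\re^{-\zeta})$, and differentiating the first shows that $r''+\mu r=f$. Thus $u-r=\cA S+\cB C$, with $\cA=(u-r)'(0)$ and $\cB=(u-r)(0)$. At $\mu=0$ we have $S=\zeta$ and $C=1$.
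\end{proof}

\subsection{Matching at the trigger}

Assume now that $\cA(0)\ne0$. We look for a large $L$ such that $U(L;\mu)$ lies on the stable manifold \eqref{e:Ws}, that is,
\begin{equation}\label{e:bc}
u'(L)+\sigma u(L)=\re^{-\nu L}h\big(A(L;\mu),\mu\big).
\end{equation}
Since $h$ vanishes to second order in $A$, the right side is $\rO_*(\re^{5L/4-3L/2})=\rO_*(\re^{-L/4})$. By Lemma \ref{l:edge}, the left side is $(\sigma\cA-\mu\cB)S(L)+(\cA+\sigma\cB)C(L)+\rO_*(\re^{-L})$. The first coefficient is nonzero for small $\mu$. For $\kappa\ne0$, condition \eqref{e:bc} is therefore equivalent to
\begin{equation}\label{e:match}
\sin\kappa L-\kappa Z(\mu)\cos\kappa L=\kappa E(L,\mu),\qquad
Z:=-\frac{\cA+\sigma\cB}{\sigma\cA-\mu\cB},\qquad E=\rO_*(\re^{-L/4}).
\end{equation}
For the translate of the free front chosen in \eqref{e:DZ}, we have $Z(0)=\Delta Z$.

\begin{Proposition}\label{p:match}
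Fix an integer $j\ge1$. For small $\eps>0$, equation \eqref{e:bc} has a solution $(\mu,L)$ with $\Re[(1+\ri\alpha)\mu]=\eps^2$. The functions $\mu$ and $\eps L$ are smooth up to $\eps=0$, and
\begin{equation}\label{e:exp}
\mu=\rO(\eps^2),\qquad \Im\mu=\frac{2\Zi}{j\pi}\eps^3+\rO(\eps^4),\qquad
L=\frac{j\pi}\eps+\Zr-\alpha\Zi+\rO(\eps).
\end{equation}
\end{Proposition}

\begin{proof}
For $\theta\in\C$ near $j\pi$, set
\[
\ell=\sqrt{\Re[(1+\ri\alpha)\theta^2]},\qquad L=\frac\ell\eps,\qquad \kappa=\frac{\eps\theta}\ell,\qquad\mu=\kappa^2.
\]
Then $L>0$, $\kappa L=\theta$, and $\Re[(1+\ri\alpha)\mu]=\eps^2$ for every such $\theta$. Equation \eqref{e:match} becomes
\[
F(\theta,\eps):=\sin\theta-\kappa Z(\kappa^2)\cos\theta-\kappa E(\ell/\eps,\kappa^2)=0.
\]
Each derivative of the last term in $(\theta,\eps)$ is $\rO(\eps^{-N}\re^{-\ell/(4\eps)})$ for some $N$. Extending that term by zero to $\eps\le0$ thus makes $F$ smooth near $(j\pi,0)$. At this point $F=0$, the derivative $D_\theta F$ is multiplication by $(-1)^j$, and $\partial_\eps F=-(-1)^j\Delta Z$. The implicit function theorem gives a smooth solution
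\[
\theta=j\pi+\eps\Delta Z+\rO(\eps^2).
\]
Consequently $\ell=j\pi+\eps(\Zr-\alpha\Zi)+\rO(\eps^2)$ and $\Im(\theta^2)=2j\pi\eps\Zi+\rO(\eps^2)$. Since $L=\ell/\eps$ and $\mu=\eps^2\theta^2/\ell^2$, we obtain \eqref{e:exp}.
\end{proof}

\subsection{Proof of Theorem \ref{t:1}}

Apply Proposition \ref{p:match} with
\[
\eps=\tfrac12\sqrt{c_\lin^2-c^2}=\sqrt{\Delta c}\,\sqrt{a-\Delta c/4}.
\]
By \eqref{e:mu}, the resulting $\mu$ corresponds to the given speed $c$ and to the frequency $\omega_\tf=\omega_\rab(c)-\Im\mu$. Follow $U(\zeta;\mu)$ up to $\zeta=L$, and continue with the solution of \eqref{e:right} in the stable manifold. The profile is $C^1$, because $(A,B)$ is continuous, and it tends to $0$ at $+\infty$. By Lemma \ref{l:family}(i), a gauge rotation of it is a trigger front with $k_\tf=k(\mu)$. Now \eqref{e:exp} gives \eqref{e:om}.

For the wavenumber, expand $\omega_\tf=\Omega(k_\tf;c)$ using \eqref{e:cg}, $\partial_c\Omega=-k$, and $\omega_\rab=\alpha-2\alpha\Delta c/a+\rO((\Delta c)^2)$. The result is
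\begin{equation}\label{e:kom}
2\sqrt{1+\gamma^2}\,(k_\tf-k_\lin)=\Big(k_\lin+\frac{2\alpha}a\Big)\Delta c-(\omega_\tf-\omega_\rab)+\rO\big((\Delta c)^2\big),
\end{equation}
which gives \eqref{e:k}.

It remains to locate the interface. By Lemma \ref{l:edge} and genericity, the free front satisfies $|A|'/|A|=-1+\Re(u'/u)\to-1$ at $+\infty$. For small $\delta$, our chosen translate therefore has $|A(0;0)|=\delta$ and $|A|'<0$ on $[0,\infty)$. The implicit function theorem continues this transverse crossing of the level $\delta$ to a smooth $\zeta_*(\mu)=\rO(|\mu|)$. There is no later crossing, because $A(\cdot;\mu)\to A(\cdot;0)$ uniformly on $[0,\infty)$ by Lemma \ref{l:family}(ii), and the piece in the stable manifold tends to zero uniformly as $L\to\infty$. Hence
\[
\xi_*=a(\zeta_*-L)=-aL+\rO(\Delta c),
\]
and \eqref{e:exp} gives \eqref{e:xi}. Smoothness in $\sqrt{\Delta c}$ follows from that of $\mu$ and $\eps L$ in $\eps$. \qed

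\section{Existence of generic free fronts for all parameters}\label{s:free}

We prove Proposition \ref{p:free} with two monotone quantities. Let $\mu=0$, and take a nonconstant orbit in the unstable manifold of $(w_0,R_0)$. Let $A$ be a corresponding solution of \eqref{e:left}, on its maximal interval of existence, and set
\[
u=\re^{-\nu\zeta}A,\qquad v=R_0^{-1/2}\re^{-\zeta}u,\qquad\rho=|v|^2=R/R_0.
\]
Then, with $w_0=1+\ri q$,
\begin{equation}\label{e:v}
u''=w_0^2\rho u,\qquad v''+2v'+v=w_0^2\rho v,
\end{equation}
and $\rho\to1$, $v'/v\to\ri q$ at $-\infty$. The upper left $2\times2$ block in \eqref{e:matrix} has eigenvalues $-2\pm2\ri q$, so the unstable eigenvector has a nonzero $\rho$-component. Near $-\infty$, one of the two branches of the unstable manifold therefore has $\rho<1$, and the other has $\rho>1$.

\paragraph{An increasing flux.}
The function $M=\Re(\bar w_0\bar uu')$ tends to $0$ at $-\infty$, and
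\[
M'=|u'|^2+|w_0|^2\rho|u|^2>0.
\]
So $M$ is positive and increasing. In particular, $\rho$ never vanishes.

\paragraph{A decreasing energy.}
Define $n>0$ by $n^2=2\int_{-\infty}^\zeta\re^{-2(\zeta-s)}\rho(s)^2\,\rd s$, so that $nn'=\rho^2-n^2$ and $n(-\infty)=1$. The function $Q=\Im(\bar vv')$ solves $Q'=-2Q+2q\rho^2$ and is bounded at $-\infty$. Hence $Q=qn^2$, and $|v'|^2=(|v|')^2+q^2n^4/\rho$. Consider
\[
\cL=|v'|^2+\rho-\tfrac12(1-q^2)\rho^2-\tfrac43q^2n^3.
\]
From \eqref{e:v} we compute
\begin{align}
\cL'&=-4|v'|^2+4q^2\rho n^2-4q^2n(\rho^2-n^2)\notag\\
&=-4(|v|')^2-\frac{4q^2n}\rho(n-\rho)^2(n+\rho)\le0.\label{e:L}
\end{align}
The expression $n^4/\rho-\frac43n^3$ is smallest at $n=\rho$, so
\[
\cL\ge P(\rho):=\rho-\tfrac12(1-q^2)\rho^2-\tfrac13q^2\rho^3,\qquad\text{while}\quad\cL(-\infty)=P(1).
\]
Fix a sufficiently negative $\zeta_0$. As $|v|$ is not constant on $(-\infty,\zeta_0]$, we have $P(\rho)\le\cL(\zeta_0)<P(1)$ for $\zeta\ge\zeta_0$. Thus $\rho$ stays a positive distance away from $1$ there. The branch with $\rho>1$ is therefore not a free front. Since every free front lies in the unstable manifold, as shown in the proof of Lemma \ref{l:family}, uniqueness follows.

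\paragraph{Convergence and genericity.}
On the branch with $\rho<1$, both $v$ and $n$ are bounded, and the upper bound on $\cL$ then bounds $v'$. So the solution is global. By \eqref{e:L}, $\rho'$ is square integrable, and since $\rho''$ is bounded, $\rho'\to0$. Every solution in the forward limit set of $(v,v')$ thus has constant $\rho<1$.

Suppose that this constant is positive. The second equation in \eqref{e:wR} gives $\Re w\equiv1$, and the real part of the first then shows that $\Im w$ is constant. So $w^2=w_0^2\rho$, that is, $w=\pm w_0\sqrt\rho$. Taking real parts gives $\rho=1$, a contradiction. Hence $v\to0$, and a gauge rotation of $A$ is a free front, by the argument for Lemma \ref{l:family}(i).

If $\cA_\infty=0$, Lemma \ref{l:edge} shows that $u$ is bounded and $u'\to0$ at $+\infty$. Then $M\to0$, which is impossible for a positive increasing function. The front is therefore generic. \qed

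\section{Comparison with the original expansions}\label{s:comp}

We compare Theorem \ref{t:1}, for $j=1$, with the arXiv version of \cite{GS}. None of the proofs above depends on this section.

\paragraph{The constant $\Delta Z$.}
The definition in \cite{GS} is $\Delta Z=1/\hat z_+-1/\hat z_-$, where the coordinate $\hat z$ corresponds to our $w$ at $\mu=0$. The point $\hat z_+$ represents the stable eigenspace ahead of the trigger, so $\hat z_+=-\sqrt{2(1-\ri\alpha)}$. This agrees with the eigenvalue in \cite[\S1.2]{GdR}, though not with the explicit value printed in \cite{GS}. The point $\hat z_-$ is the initial value of the solution $(\zeta+1/\hat z_-)^{-1}$ of $w'=-w^2$ that the free front approaches exponentially. Starting at the interface, Lemma \ref{l:edge} gives $1/\hat z_-=\cB(0)/\cA(0)$. This yields \eqref{e:DZ}.

\paragraph{Powers of $1+\alpha^2$.}
With $\Delta j=-1$, \cite[Proposition 3.5]{GS} states that
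\[
\hat\omega=-\frac{2\Zi}\pi(\Delta\hat c)^{3/2}+\rO\big((\Delta\hat c)^2\big),\qquad
\frac ma|\xi_*|=\pi(\Delta\hat c)^{-1/2}+\Zr+\rO\big((\Delta\hat c)^{1/2}\big).
\]
In our notation, the scalings there are $m^2=p^2+\Re\mu$, $\hat\omega=(\omega-\omega_\rab)/m^2$, and $\Delta\hat c=2-2p/m$. By \eqref{e:mu},
\[
\Delta\hat c=\Re\mu+\rO(|\mu|^2)=a\Delta c-\alpha(\omega-\omega_\rab)+\rO\big((\Delta c)^2\big).
\]
Inserting this reproduces \eqref{e:om} and \eqref{e:xi}, including the term $-\alpha\Zi$. The last step of \cite{GS} uses $\Delta c/a$ for $\Delta\hat c$ instead. This loses that term, and produces the exponents $-3/4$ and $3/4$ in place of our $3/4$ and $1/4$.

\paragraph{The sign of the correction.}
The statement in \cite{GS} has $|\Zi|$ where \eqref{e:om} has $-\Zi$. Both signs occur. Let $\alpha=\gamma$, so that $b$ is real. For any trigger front with small $\mu$, the function $u=\re^{-\nu\zeta}A$ and its derivative decay exponentially at both ends. Integrating $(\Im\bar uu')'$ over $\R$ gives
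\[
(\omega_\tf-\omega_\rab)\int_\R|u|^2\,\rd\zeta=2\alpha\int_L^\infty|u|^2\,\rd\zeta.
\]
So $\omega_\tf<\omega_\rab$ when $\alpha=\gamma<0$. For the free front, $\Im\bar uu'\equiv0$ in this case. Thus $\cB_\infty/\cA_\infty$ is real and $\Zi>0$, in agreement with \eqref{e:om}.

\paragraph{The wavenumber.}
Equation \eqref{e:kom} is just the Taylor expansion of the dispersion relation. For $\alpha\ne\gamma$ it forces
\[
g_1=\frac1{2(\gamma-\alpha)}\bigg(1-\frac{1+2\alpha\gamma-\alpha^2}{\sqrt{(1+\alpha^2)(1+\gamma^2)}}\bigg),
\]
whereas \cite{GS} adds the two terms in the bracket. It also forces the ratio of the coefficients of $(\Delta c)^{3/2}$ in $\omega_\tf$ and $k_\tf$ to be $-2\sqrt{1+\gamma^2}$. The factor $2$ is missing in \cite{GS}.

\section{Discussion}\label{s:disc}

Theorem \ref{t:1} and Proposition \ref{p:free} together give trigger fronts for all $\alpha,\gamma$ and all speeds slightly below $c_\lin$. The proof needs no distinction by the sign of $1+\alpha\gamma$, and it covers the wavenumber expansion at $\alpha=\gamma$. The medium ahead of the trigger enters only through \eqref{e:Ws}. Any constant value $\chi_+<0$ there is handled by setting $\sigma^2=(1-\chi_+)(1-\ri\alpha)-\mu$, for which $\Re\sigma>1$ still holds at $\mu=0$.

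We have not addressed stability. Spectral stability of the primary front is proved in \cite{GdR} for $|\alpha|<1/\sqrt2$ and small $|\alpha-\gamma|$, using a matrix Riccati equation. It would be interesting to know whether the analogue of Lemma \ref{l:edge} for the eigenvalue problem shortens that analysis as well.

\begin{thebibliography}{99}

\bibitem{BD}
{\sc E.~Brunet and B.~Derrida}, {\em Shift in the velocity of a front due to a cutoff}, Phys. Rev. E, 56 (1997), pp.~2597--2604.

\bibitem{CL}
{\sc E.~A. Coddington and N.~Levinson}, {\em Theory of Ordinary Differential Equations}, McGraw-Hill, New York, 1955.

\bibitem{CC}
{\sc A.~Couairon and J.-M. Chomaz}, {\em Absolute and convective instabilities, front velocities and global modes in nonlinear systems}, Phys. D, 108 (1997), pp.~236--276.

\bibitem{EvS}
{\sc U.~Ebert and W.~van Saarloos}, {\em Front propagation into unstable states: universal algebraic convergence towards uniformly translating pulled fronts}, Phys. D, 146 (2000), pp.~1--99.

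\bibitem{GdR}
{\sc R.~Goh and B.~de Rijk}, {\em Spectral stability of pattern-forming fronts in the complex Ginzburg--Landau equation with a quenching mechanism}, Nonlinearity, 35 (2022); arXiv:2006.15083.

\bibitem{GKPR}
{\sc R.~Goh, B.~Krewson, N.~Patel, and K.~Ratcliff}, {\em Patterned fronts in the wake of a parameter ramp in the complex Ginzburg Landau equation}, arXiv:2605.24209 (2026).

\bibitem{GS}
{\sc R.~Goh and A.~Scheel}, {\em Triggered fronts in the complex Ginzburg Landau equation}, J. Nonlinear Sci., 24 (2014), pp.~117--144. Numbering and formulas refer to arXiv:1306.0793.

\bibitem{GS2}
{\sc R.~Goh and A.~Scheel}, {\em Growing patterns}, Nonlinearity, 36 (2023); arXiv:2302.13486.

\bibitem{SS}
{\sc B.~Sandstede and A.~Scheel}, {\em Absolute and convective instabilities of waves on unbounded and large bounded domains}, Phys. D, 145 (2000), pp.~233--277.

\bibitem{T}
{\sc G.~Teschl}, {\em Ordinary Differential Equations and Dynamical Systems}, Grad. Stud. Math. 140, Amer. Math. Soc., Providence, RI, 2012.

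\bibitem{TPK}
{\sc S.~Tobias, M.~Proctor, and E.~Knobloch}, {\em Convective and absolute instabilities of fluid flows in finite geometry}, Phys. D, 113 (1998), pp.~43--72.

\bibitem{vS}
{\sc W.~van Saarloos}, {\em Front propagation into unstable states}, Phys. Rep., 386 (2003), pp.~29--222.

\bibitem{vSH}
{\sc W.~van Saarloos and P.~C. Hohenberg}, {\em Fronts, pulses, sources and sinks in generalized complex Ginzburg--Landau equations}, Phys. D, 56 (1992), pp.~303--367.

\end{thebibliography}

\end{document}
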